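\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\diag}{diag}

\title[Coefficientwise Total Positivity of $q$-Narayana Matrices]
{Coefficientwise Total Positivity of $q$-Narayana Matrices:\\
Schur Kernels, Hilbert Series, and Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
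We prove that every minor of the $q$-Narayana triangles and squares of types $A$ and $B$ is a polynomial in $q$ with nonnegative coefficients. This was conjectured by Zeng, who settled the minors of order at most two. Our theorem holds for all entrywise products of a family of principally specialized Schur functions. It includes the $q$-Hoggatt triangles, the matrices of MacMahon box polynomials, all entrywise powers of the $q$-Pascal matrices, and a polynomial normalization of Zeng's kernel at every positive integer value of its parameter.

Each minor is identified, up to a power of $q$, with the Hilbert series of a graded module of finite length. The existence of this module follows from a dimension estimate for sparse matrices and from counting inequalities in additive semigroups.

For the continuous parameter we prove total positivity coefficientwise in two variables, using a bidiagonal factorization with elementary weights. We also show that the analogue of the main theorem for arbitrary alphabets fails at order four.
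\end{abstract}
\maketitle

\section{Introduction}
Up to a monomial factor in each column, the $q$-Narayana kernel of Zeng~\cite{Zeng} is
\begin{equation}\label{eq:L}
 L^{(\theta)}_{n,k}(q)=\qbinom nk
 \frac{(q^{\theta+1};q)_n}{(q^{\theta+1};q)_k(q^{\theta+1};q)_{n-k}},
 \qquad 0\le k\le n,
\end{equation}
with $L^{(\theta)}_{n,k}=0$ for $k>n$. The values $\theta=0,1$ give the $q$-Narayana numbers of types $B$ and $A$:
\[
 L^{(0)}_{n,k}=\qbinom nk^2,\qquad
 L^{(1)}_{n,k}=\frac{1-q}{1-q^{k+1}}\qbinom{n+1}k\qbinom nk.
\]
Wang and Yang~\cite{WY} proved that at $q=1$ both triangles $[L_{n,k}]$ have nonnegative minors and both squares $[L_{n+k,k}]$ have positive minors. Zeng obtained the same conclusions for all real $0<q<1$ and $\theta>-1$ \cite[Theorems~12.1 and~12.3]{Zeng}. He conjectured that for $\theta=0,1$ the four matrices are \emph{coefficientwise totally positive}, meaning that all their minors lie in $\N[q]$, and he proved this for orders one and two \cite[Conjecture~12.8 and Theorem~12.12]{Zeng}. We prove the conjecture for all orders, as a case of a more general theorem.

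\paragraph{Schur kernels.}
For a set of integers $\Theta=\{0=\theta_1<\cdots<\theta_d\}$ and for $a,k\ge0$, put
\begin{equation}\label{eq:H}
 H_\Theta(a,k)=\prod_{i<j}(1-q^{\theta_j-\theta_i})
 \prod_{t=1}^d\frac{(q;q)_{a+k+\theta_t}}{(q;q)_{a+\theta_t}(q;q)_{k+t-1}}.
\end{equation}
If $\lambda$ is the partition with parts $a+\theta_t-t+1$, then $H_\Theta(a,k)$ is the polynomial $s_\lambda(1,q,\ldots,q^{k+d-1})$ divided by its lowest power of $q$; see \cite[Section~7.21]{EC2}. The \emph{square} of a kernel $H$ is $[H(a,k)]_{a,k\ge0}$. Its \emph{triangle} is $[H(n-k,k)]_{n,k\ge0}$, with zero entries for $k>n$.

\begin{theorem}[Products of Schur kernels]\label{thm:main}
Let $e\ge1$, let $\Theta_1,\ldots,\Theta_e$ be finite subsets of $\N$ containing $0$, and put $H=H_{\Theta_1}\cdots H_{\Theta_e}$. Every minor of the triangle of $H$ and every minor of the square of $H$ belongs to $\N[q]$.
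\end{theorem}

\begin{corollary}[Narayana and Hoggatt matrices]\label{cor:main}
The matrices $[F_{n,k}]_{n,k\ge0}$ and $[F_{n+k,k}]_{n,k\ge0}$ are coefficientwise totally positive in each of the following cases:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $F_{n,k}=L^{(0)}_{n,k}$ or $F_{n,k}=L^{(1)}_{n,k}$, which is Zeng's conjecture;
\item $F_{n,k}=\qbinom{k+s}{s-1}L^{(s)}_{n,k}$, for an integer $s\ge1$;
\item $F_{n,k}=\prod_{j=0}^{d-1}\qbinom{n+j}k\big/\qbinom{k+j}k$, the $q$-Hoggatt numbers, for $d\ge1$;
\item $F_{n,k}=\qbinom nk^{\,e}$, for an integer $e\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:H}, the entry $H_\Theta(n-k,k)$ is $\qbinom nk$ for $\Theta=\{0\}$. It is the entry in (2) for $\Theta=\{0,s\}$, and the entry in (3) for $\Theta=\{0,\ldots,d-1\}$. Case (1) consists of $e=2$ in (4) and $s=1$ in (2).
\end{proof}

The square in (3) consists of MacMahon's generating functions for plane partitions in an $n\times k\times d$ box. At $q=1$, case (2) gives the $m$-Narayana matrices of Wang and Yang~\cite{WY} with $m=s-1$, and total positivity of the triangle in (3) is due to Mao and Shi~\cite{MaoShi}. Certain coefficientwise inequalities of order two for the $q$-Hoggatt numbers were proved by Liu and Mao~\cite{LiuMao} and by Chern and Shi~\cite{ChernShi}. The case $e=1$ of (4) is a classical application of nonintersecting paths~\cite{GV}. The case $e\ge2$ does not follow formally from it, since entrywise products do not preserve total positivity in general. Sokal's conjecture on entrywise products of Jacobi--Trudi matrices~\cite{AKOS} is a related problem which we do not address.

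\paragraph{Other values of the parameter.}
The kernel \eqref{eq:L} is not polynomial for general $\theta$, so a coefficientwise statement requires a rescaling of rows or columns. Corollary~\ref{cor:main}(2) supplies one for each positive integer $\theta$. Proposition~\ref{prop:Tevlin} treats a second one, Tevlin's dual triangle~\cite{Tevlin}. To cover the whole range $\theta>-1$, we regard $c=q^{\theta+1}$ as an indeterminate. Theorem~\ref{thm:continuous} shows that, after rescaling, all minors of the triangle and of the square lie in $\N[[q,c]]$. Its proof also gives a planar network with elementary weights, as asked for in \cite[Section~13, Question~(3)]{Zeng}.

\paragraph{Hilbert series and semigroups.}
A quotient of products of factors $1-q^a$ has nonnegative coefficients if it is the Hilbert series of a complete intersection; see Billey and Swanson~\cite[Section~6.3]{BilleySwanson}. A criterion in terms of additive semigroups decides whether such a complete intersection exists. It appears in the work of Bender and Spaenlehauer~\cite{BenderSpaenlehauer}, and was applied to positivity by Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida~\cite{GLY} and by Yang and Zhong~\cite{YangZhong}. We extend the sufficient direction of this criterion from single quotients to determinants. The Koszul complex is replaced by a complex obtained from the geometric technique of Kempf, Lascoux and Weyman~\cite{Weyman}. The criterion then asks for a lower bound on the codimension of a rank locus in a space of sparse matrices.

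Section~\ref{sec:criterion} proves the criterion. Sections~\ref{sec:sparse} and~\ref{sec:semigroup} contain the dimension estimate and the counting inequalities needed to check it, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:continuous}, which is independent of these, concerns the continuous parameter. The last section gives an obstruction for general alphabets and some open questions.

We write $\N=\{0,1,2,\ldots\}$, $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, and $\qbinom nk$ for the Gaussian coefficient. Varieties are complex. The empty set has dimension $-\infty$ and codimension $+\infty$.

\section{A positivity criterion for determinants}\label{sec:criterion}
Fix integers $\alpha_1<\cdots<\alpha_r$ (the \emph{row labels}), integers $\beta_1,\ldots,\beta_N$ (the \emph{column labels}), and integers $0\le m_1\le\cdots\le m_r\le N$. Put
\begin{equation}\label{eq:D}
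 D(q)=\det\Bigl[\,\prod_{c=1}^{m_j}(1-q^{\alpha_i+\beta_c})\Bigr]_{i,j=1}^r.
\end{equation}
Let $X$ be the space of $r\times N$ matrices. We grade $\CC[X]$ by giving the entry in position $(i,c)$ the degree $\alpha_i+\beta_c$, and we define
\begin{equation}\label{eq:Omega}
 \Omega=\{M\in X:\text{for each $j$, the first $m_j$ columns of $M$ have rank less than $j$}\}.
\end{equation}
For a finite complex $G$ of free modules with finite homogeneous bases, let $\chi(G)=\sum_i(-1)^i\sum_g q^{\deg g}$, where $g$ runs over the basis of $G_i$.

\subsection{A complex supported on the rank locus}
Let $\mathcal F$ be the variety of complete flags $0=W_0\subset\cdots\subset W_r=W$ in $W=\CC^r$, with line bundles $\mathcal L_j=W_j/W_{j-1}$. The group $GL(W)\times(\CC^*)^N$ acts on $X=W^N$ and on $\mathcal F$. We use two standard results.

The first is the geometric technique \cite[Theorems~5.1.2 and~5.4.1]{Weyman}. Let $Z\subseteq X\times\mathcal F$ be a homogeneous subbundle, let $\xi$ be the dual of the quotient bundle, and let $\mathcal V$ be a homogeneous vector bundle on $\mathcal F$. Then there is an equivariant complex with terms
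\begin{equation}\label{eq:Weyman}
 G_i=\bigoplus_{h\ge0}H^h\bigl(\mathcal F,{\textstyle\bigwedge^{i+h}}\xi\otimes\mathcal V\bigr)\otimes\CC[X]
\end{equation}
whose homology modules are the derived direct images on $X$ of $\mathcal O_Z\otimes\mathcal V$. In particular, it is exact outside the image of $Z$ in $X$.

The second is Bott's theorem \cite[Section~4.1]{Weyman}. For $\mathbf a\in\mathbb Z^r$ put $\mathcal L(\mathbf a)=\bigotimes_j\mathcal L_j^{\,1-j-a_j}$. If two of the $a_j$ are equal, this bundle has no cohomology. Otherwise its cohomology lies in the single degree $\#\{i<j:a_i<a_j\}$. In both cases the character of its Euler characteristic is
\begin{equation}\label{eq:Bott}
 \det[x_i^{a_j}]\big/\det[x_i^{1-j}],
\end{equation}
where $x_1+\cdots+x_r$ is the character of $W^*$.

\begin{lemma}[The determinantal complex]\label{lem:complex}
There is a complex $G$ of finitely generated graded free $\CC[X]$-modules which is exact outside $\Omega$, has $G_i=0$ unless $0\le i\le\sum_jm_j-\binom r2$, and satisfies
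\begin{equation}\label{eq:chi}
 \chi(G)\prod_{i<j}(1-q^{\alpha_j-\alpha_i})=q^{\sum_j(j-1)\alpha_j}D(q).
\end{equation}
\end{lemma}
\begin{proof}
Let $Z$ consist of the pairs $(M,W_\bullet)$ such that the first $m_j$ columns of $M$ lie in $W_{j-1}$ for every $j$. Its image in $X$ is contained in $\Omega$. Take $\mathcal V=\mathcal L(0,\ldots,0)$ in \eqref{eq:Weyman}. Our grading comes from a one-parameter subgroup with $x_i=q^{\alpha_i}$, so $G$ is graded.

The bundle $\xi$ has a filtration with one factor $\mathcal L_j^{-1}$, twisted by the character $q^{\beta_c}$, for each pair $(j,c)$ with $c\le m_j$. Hence $\bigwedge^p\xi\otimes\mathcal V$ is filtered by twists of the bundles $\mathcal L(\mathbf a)$ with $0\le a_j\le m_j$ and $\sum_ja_j=p$. Such a factor contributes only if the $a_j$ are distinct, and then only to the homological degree
\[
 \sum_ja_j-\#\{i<j:a_i<a_j\}
 =\sum_j\bigl(a_j+\#\{i:i<j,\ a_i>a_j\}\bigr)-\binom r2.
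\]
This number is nonnegative because $\sum_ja_j\ge\binom r2$. For fixed $j$, the $a_i$ counted on the right are distinct integers in $(a_j,m_j]$. The $j$th summand is therefore at most $m_j$, which gives the upper bound.

Summing \eqref{eq:Bott} over all factors with the signs $(-1)^p$, and using linearity of the determinant in each column, gives $\chi(G)=D(q)/\det[x_i^{1-j}]$. Finally,
$\det[x_i^{1-j}]=\prod_jx_j^{1-j}\prod_{i<j}(1-x_j/x_i)$.
\end{proof}

\subsection{The semigroup criterion}
By a \emph{semigroup} we mean a subset $S\subseteq\N$ that contains $0$ and is closed under addition. For a finite set $V$ of integers, put
\[
 \kappa_S(V)=\#\{(v,w)\in V^2:v<w,\ w-v\in S\}.
\]
For finite multisets $\mathcal A,\mathcal B$ of positive integers, put
\begin{equation}\label{eq:Q}
 Q=\frac{\prod_{a\in\mathcal A}(1-q^a)}{\prod_{b\in\mathcal B}(1-q^b)},\qquad
 \nu_S(Q)=\#\{a\in\mathcal A:a\in S\}-\#\{b\in\mathcal B:b\in S\}.
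\end{equation}
The polynomials $1-q^a$ are multiplicatively independent. Thus $\nu_S(Q)$ depends only on $Q$, and $\nu_S(QQ')=\nu_S(Q)+\nu_S(Q')$.

Choose a matrix $M^0\in X$ supported on positions of degree zero, and a set $\Gamma$ of positions of positive degree. Let $\Gamma_S$ be the set of positions in $\Gamma$ whose degree lies in $S$. Let $\delta_S$ be the codimension of $\Omega\cap(M^0+\CC^{\Gamma_S})$ in the affine space $M^0+\CC^{\Gamma_S}$.

\begin{proposition}[Positivity criterion]\label{prop:criterion}
Let $Q$ be as in \eqref{eq:Q}, with $\nu_\N(Q)=-\sum_jm_j$. Suppose that every semigroup $S$ satisfies
\begin{equation}\label{eq:criterion}
 \delta_S+\kappa_S(\{\alpha_1,\ldots,\alpha_r\})+\nu_S(Q)\ge0.
\end{equation}
Then $QD$ is a power of $q$ times the Hilbert series of a graded module of finite length. In particular, $QD\in\N[q,q^{-1}]$.
\end{proposition}
\begin{proof}
Enlarge $X$ to an affine space $Y$ by adding a coordinate of degree $\alpha_j-\alpha_i$ for each $i<j$ and a coordinate of degree $a$ for each $a\in\mathcal A$. Tensor the complex of Lemma~\ref{lem:complex} with the Koszul complex on the new coordinates. The result $G'$ is exact outside $\Omega'=\Omega\times\{0\}$. It lies in homological degrees $0,\ldots,n$, where $n=\sum_jm_j+|\mathcal A|=|\mathcal B|$.

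Write $\mathcal B=\{b_1,\ldots,b_n\}$, and let $R=\CC[z_1,\ldots,z_n]$ with $\deg z_i=b_i$. Consider the maps $\varphi:\CC^n\to Y$ of the following kind. The matrix entries outside $\Gamma$ are constant and equal to those of $M^0$. Every other coordinate is an arbitrary homogeneous element of $R$ of the degree of that coordinate. These maps form an affine space $\mathcal H$, and each of them is $\CC^*$-equivariant. We claim that a general $\varphi\in\mathcal H$ satisfies $\varphi^{-1}(\Omega')\subseteq\{0\}$.

Fix a nonempty $I\subseteq\{1,\ldots,n\}$. Let $T_I$ be the set of points of $\CC^n$ with support $I$, and let $S$ be generated by the $b_i$ with $i\in I$. A monomial of degree $m$ that does not vanish on $T_I$ exists exactly when $m\in S$. So for $z\in T_I$, the evaluation $\varphi\mapsto\varphi(z)$ is an affine surjection from $\mathcal H$ onto the product of $M^0+\CC^{\Gamma_S}$ with the space of new coordinates whose degrees lie in $S$. By \eqref{eq:criterion}, the condition $\varphi(z)\in\Omega'$ has codimension at least $\#\{i:b_i\in S\}\ge|I|$ in $\mathcal H$. Consequently
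\[
 \dim\{(\varphi,z)\in\mathcal H\times T_I:\varphi(z)\in\Omega'\}\le\dim\mathcal H.
\]
Since $\Omega'$ is $\CC^*$-stable, the fibres of this set over $\mathcal H$ are unions of one-dimensional orbits. Its image in $\mathcal H$ is therefore not dense. There are finitely many $I$, and the claim follows.

Pull $G'$ back along such a $\varphi$. A bounded exact complex of free modules splits, so the pullback is exact outside the origin and its homology has finite length. We now apply the acyclicity lemma \cite[Lemme~1.8]{PS} in the following form: over a regular local ring of dimension $n$, a complex $0\to F_n\to\cdots\to F_0$ of finitely generated free modules with homology of finite length has no homology in positive degrees. Thus only $H_0$ of the pullback can be nonzero. Its Hilbert series is
\[
 \frac{\chi(G')}{\prod_{b\in\mathcal B}(1-q^b)}=q^{\sum_j(j-1)\alpha_j}\,QD
\]
by \eqref{eq:chi}.
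\end{proof}

\begin{remark}[The case of one row]
For $r=1$ the complex $G'$ is a Koszul complex, and the proposition reduces to the known criterion \cite[Propositions~3.3 and~3.6]{GLY}. The choice of a general $\varphi$ is the usual incidence argument for that case; compare \cite[Appendix~A]{YangZhong}.
\end{remark}

\section{Rank conditions on sparse matrices}\label{sec:sparse}
Divide the columns into consecutive \emph{blocks}, numbered from left to right, and let $\bl(c)$ be the number of the block containing column $c$. Given \emph{thresholds} $b_1\le\cdots\le b_r$, let $\Omega$ be the set of matrices in which, for each $j$, the columns with $\bl(c)\le b_j$ have rank less than $j$. This is a locus of the form \eqref{eq:Omega}.

Give each row $i$ a \emph{terminal column} $t_i$, with $\bl(t_1)<\cdots<\bl(t_r)$, and put
\[
 \Pi=\{(i,c):\bl(c)<\bl(t_i)\}.
\]
For $\Gamma\subseteq\Pi$, let $\Aff_\Gamma$ be the affine space of matrices with $1$ in each position $(i,t_i)$, arbitrary entries on $\Gamma$, and zeros elsewhere. Write $\delta(\Gamma)$ for the codimension of $\Omega\cap\Aff_\Gamma$ in $\Aff_\Gamma$.

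\begin{lemma}[Translation]\label{lem:translation}
For every matrix $C$ supported on $\Pi$,
\[
 \dim\bigl(\Omega\cap(C+\Aff_\Gamma)\bigr)\le\dim(\Omega\cap\Aff_\Gamma).
\]
Consequently $\delta(\Gamma')\le\delta(\Gamma)$ whenever $\Gamma'\subseteq\Gamma$.
\end{lemma}
\begin{proof}
Let $z\in\CC^*$ multiply the entry $(i,c)$ by $z^{\bl(t_i)-\bl(c)}$. This action rescales rows and columns, so it preserves $\Omega$. As $z\to0$ it contracts $\Aff_\Pi$ to the single point $M^0$ of $\Aff_\varnothing$. The sets $\Omega\cap(C+\Aff_\Gamma)$ are the fibres of the equivariant projection $\Omega\cap\Aff_\Pi\to\CC^{\Pi\setminus\Gamma}$. The local fibre dimension is upper semicontinuous on the source and constant on orbits. Since $M^0$ lies in every orbit closure, it is largest at $M^0$. This proves the first assertion.

For the second, apply the first with $\Gamma'$ to the fibres of $\Omega\cap\Aff_\Gamma\to\CC^{\Gamma\setminus\Gamma'}$. This gives $\dim(\Omega\cap\Aff_\Gamma)\le\dim(\Omega\cap\Aff_{\Gamma'})+|\Gamma\setminus\Gamma'|$.
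\end{proof}

We next estimate $\delta(\Gamma)$ by Gaussian elimination. Lemma~\ref{lem:translation} allows us to discard the entries created by row operations, so that every pivot lies in the original support.

\begin{lemma}[Elimination]\label{lem:elimination}
For each row $i$, choose a total order $<_i$ on the columns that refines the order of the blocks. If $\Omega\cap\Aff_\Gamma\ne\varnothing$, then there are a permutation $w$ of $\{1,\ldots,r\}$ and \emph{pivot columns} $p_1,\ldots,p_r$ with the following properties:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item either $(i,p_i)\in\Gamma$ or $p_i=t_i$;
\item $\bl(p_i)>b_{w(i)}$;
\item $\delta(\Gamma)\ge\sum_i(\rho_i-\ell_i)$, where
\[
 \rho_i=\#\{c:c<_ip_i,\ (i,c)\in\Gamma\},\qquad
 \ell_i=\#\{i':i'>i,\ (i',p_i)\in\Gamma\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Property (3) is equivalent to
\begin{equation}\label{eq:dimension}
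 \dim(\Omega\cap\Aff_\Gamma)\le\sum_i\bigl(\#\{c:c\ge_ip_i,\ (i,c)\in\Gamma\}+\ell_i\bigr).
\end{equation}
We use induction on $r$, the case $r=0$ being trivial. Given $M\in\Omega\cap\Aff_\Gamma$, take the first block in which $M$ is nonzero. Let $i$ be the first row that is nonzero in this block, and let $p$ be the $<_i$-first column with $M_{ip}\ne0$. The pair $(i,p)$ divides $\Omega\cap\Aff_\Gamma$ into finitely many locally closed pieces. Choose a piece of maximal dimension, and put $p_i=p$ and $w(i)=1$.

Property (1) holds for row $i$ because $M_{ip}\ne0$. Property (2) holds because the blocks up to $b_1$ vanish on $\Omega$. The column $p$ is not terminal for another row $i'$: for $i'<i$ we have $M_{i'p}=0$, and for $i'>i$ we have $\bl(p)\le\bl(t_i)<\bl(t_{i'})$. On the chosen piece, row $i$ and column $p$ together therefore depend on at most
\begin{equation}\label{eq:parameters}
 \#\{c:c\ge_ip,\ (i,c)\in\Gamma\}+\ell_i
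\end{equation}
parameters. Fix their values.

Clear column $p$ by subtracting multiples of row $i$ from the later rows, and then delete row $i$ and column $p$. We use a bar for data restricted to the remaining rows and columns. The resulting matrix is $\bar M+C$, where $\bar M\in\Aff_{\bar\Gamma}$ and $C$ depends only on the fixed values. The matrix $C$ is supported on the rows $i'>i$ and on the blocks up to $\bl(t_i)$, hence on $\bar\Pi$.

Let $\bar\Omega$ be the rank locus with thresholds $b_2,\ldots,b_r$. Then $\bar M+C\in\bar\Omega$. Indeed, if $b_j\ge\bl(p)$, the rank of the blocks up to $b_j$ has dropped by one; otherwise these blocks are still zero. By Lemma~\ref{lem:translation}, the set $\bar\Omega\cap\Aff_{\bar\Gamma}$ is nonempty, and $\dim(\Omega\cap\Aff_\Gamma)$ is at most \eqref{eq:parameters} plus $\dim(\bar\Omega\cap\Aff_{\bar\Gamma})$. The induction hypothesis supplies the remaining pivots and values of $w$. Each count for $\bar\Gamma$ is at most the corresponding count for $\Gamma$, so \eqref{eq:dimension} follows.
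\end{proof}

\section{Counting inequalities in semigroups}\label{sec:semigroup}
Fix a semigroup $S$ and omit it from the notation $\kappa_S$, $\nu_S$. For $n,k,v\in\N$, put
\[
 \sigma(n)=|S\cap[1,n]|,\qquad g_k(v)=\sigma(v+k)-\sigma(v).
\]
Translation by an element of $S$ maps $S$ into itself. Hence
\begin{equation}\label{eq:monotone}
 g_k(v+s)\ge g_k(v)\qquad(s\in S).
\end{equation}

\begin{lemma}[Compression]\label{lem:compression}
Every finite set $V\subset\N$ has an injection $v\mapsto v'$ into $\N$ such that $v-v'\in S$ for all $v$ and
\[
 \kappa(V)\ge\sum_{v\in V}\sigma(v').
\]
\end{lemma}
\begin{proof}
The empty set is trivial, and we use induction on $v=\max V$. Call two distinct integers \emph{comparable} if their distance lies in $S$.

Suppose first that $v-s\in V$ for every $s\in S\cap[1,v]$. Then $\kappa(V)=\kappa(V\setminus\{v\})+\sigma(v)$. Put $v'=v$ and apply the induction hypothesis to $V\setminus\{v\}$, whose images are smaller than $v$.

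Otherwise, let $s\in S\cap[1,v]$ be minimal with $y=v-s\notin V$, and replace $v$ by $y$. An element below $y$ that is comparable with $y$ is also comparable with $v$. Among the elements of $V$ strictly between $y$ and $v$, at most $\sigma(s-1)$ are comparable with $y$. Exactly $\sigma(s-1)$ of them are comparable with $v$, by minimality of $s$. Thus the replacement does not increase $\kappa$. Apply the induction hypothesis to the new set and put $v'=y'$.
\end{proof}

For a set $V\subset\N$ with $d\ge1$ elements, define
\[
 E_k(V)=\kappa(V)+\sum_{v\in V}g_k(v)-\sum_{t=0}^{d-1}\sigma(k+t).
\]
Formula \eqref{eq:H} gives
\begin{equation}\label{eq:nuH}
 \nu\bigl(H_\Theta(a,k)\bigr)=E_k(a+\Theta).
\end{equation}
This number is zero when $S=\N$. Parts (2) and (3) of the next lemma will bound the terms $\ell_i$ of Lemma~\ref{lem:elimination} for squares and triangles, respectively.

\begin{lemma}[Pivot inequalities]\label{lem:pivot}
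Let $k\ge0$, and let $V\subset\N$ be finite and nonempty.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $E_k(V)\ge0$.
\item There is a total order $\prec$ on $V$ such that every $u\in V$ satisfies
\[
 E_k(V)+\#\{v\prec u:k+v+1\in S\}\ge g_k(u)-\sigma(k).
\]
\item If $0\notin V$, there is a total order $\prec$ on $V$ such that every $u\in V$ satisfies
\[
 E_k(V)+\#\{v\prec u:v\in S\}\ge g_k(u)-\sigma(k).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take the injection of Lemma~\ref{lem:compression}. By \eqref{eq:monotone},
\begin{equation}\label{eq:compressed}
 \sigma(v')+g_k(v)\ge\sigma(k+v').
\end{equation}
The $v'$ are $d$ distinct elements of $\N$ and $\sigma$ is nondecreasing. Summing \eqref{eq:compressed} therefore proves (1).

In (2) and (3), write $f$ for the count added to $E_k(V)$. Both inequalities take the form
\begin{equation}\label{eq:pivot-goal}
 \kappa(V)+\sum_{v\ne u}g_k(v)+f\ge\sum_{t=1}^{d-1}\sigma(k+t).
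\end{equation}

For (2), let $v\prec u$ mean $v'<u'$. If $k+v'+1\in S$, then $k+v+1\in S$. Together with \eqref{eq:compressed}, this shows that the left side of \eqref{eq:pivot-goal} is at least
\[
 \sum_{v'<u'}\sigma(k+v'+1)+\sum_{v'>u'}\sigma(k+v').
\]
The numbers added to $k$ here are $d-1$ distinct positive integers, so \eqref{eq:pivot-goal} holds.

For (3), apply Lemma~\ref{lem:compression} to $V-1$ instead and shift back. We obtain distinct integers $v'\ge1$ with $v-v'\in S$ and $\kappa(V)\ge\sum_v\sigma(v'-1)$. Inequality \eqref{eq:compressed} holds for these $v'$ too, whence
\[
 \kappa(V)+\sum_{v\ne u}g_k(v)\ge
 \sigma(u'-1)+\sum_{v\ne u}\sigma(k+v')-\#\{v\ne u:v'\in S\}.
\]
This time let $v\prec u$ mean $v'>u'$. Among the $v\ne u$ with $v'\in S$, at most $\sigma(u'-1)$ have $v'<u'$. The others satisfy $v\prec u$ and $v\in S$, so there are at most $f$ of them. The left side of \eqref{eq:pivot-goal} is thus at least $\sum_{v\ne u}\sigma(k+v')$. These $v'$ are again $d-1$ distinct positive integers.
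\end{proof}

\section{Total positivity of the Schur kernels}\label{sec:proof}
We now prove Theorem~\ref{thm:main}. Let $\boldsymbol\Theta$ be the disjoint union of $\Theta_1,\ldots,\Theta_e$, regarded as a multiset, and put
\[
 h(a)=\prod_{\theta\in\boldsymbol\Theta}(q;q)_{a+\theta}\Big/
 \prod_{f=1}^e\ \prod_{\substack{\theta,\theta'\in\Theta_f\\\theta<\theta'}}(1-q^{\theta'-\theta}).
\]
For a given semigroup $S$, the function $\eta(a)=\nu(h(a))$ is nondecreasing. By \eqref{eq:nuH} and Lemma~\ref{lem:pivot}(1),
\begin{equation}\label{eq:onefactor}
 \nu(H(a,k))\ge E_k(a+\Theta_f)\ge0\qquad(1\le f\le e).
\end{equation}
All minors in question are polynomials, so it suffices to place them in $\N[q,q^{-1}]$. We do this by checking \eqref{eq:criterion}, in which we may assume that $\delta_S$ is finite.

\subsection{The square}
Fix $a_1<\cdots<a_r$ and $K=\{k_1<\cdots<k_r\}$. Form blocks of columns numbered $0,\ldots,a_r$. For each factor $\Theta_f=\{\theta_1<\cdots<\theta_d\}$ and each $t$, block $0$ contains columns labelled $t,t+1,\ldots,\theta_t$; this list is empty if $\theta_t=t-1$. Block $b\ge1$ contains a column labelled $b+\theta$ for each $\theta\in\boldsymbol\Theta$. By \eqref{eq:H},
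\begin{equation}\label{eq:square-product}
 H(a,k)=\frac1{h(a)}\prod_{\bl(c)\le a}(1-q^{k+\beta_c})
 \qquad(0\le a\le a_r,\ k\ge0).
\end{equation}
Thus $\det[H(a_j,k_i)]=QD$, where the row labels are the $k_i$, the thresholds are the $a_j$, and $Q=\prod_jh(a_j)^{-1}$. The condition on $\nu_\N(Q)$ holds because $\nu_\N(H(a,k))=0$. Take $M^0=0$ and let $\Gamma$ contain all positions. We must show that
\begin{equation}\label{eq:square-goal}
 \delta_S+\kappa(K)\ge\sum_j\eta(a_j).
\end{equation}

Apply Lemma~\ref{lem:compression} to $K$, and put
\[
 \Gamma'=\{(i,c):k_i'+\beta_c\in S\}\subseteq\Gamma_S.
\]
Reorder the rows so that $k'$ decreases. Append $r$ terminal columns on the right, each forming its own block. These two operations do not change the codimensions, and Lemma~\ref{lem:translation} gives $\delta_S\ge\delta(\Gamma')$.

The columns of block $a+1$ that belong to $\Theta_f$ have the labels $v+1$ with $v\in a+\Theta_f$. For the row with compressed label $k'$, order them by Lemma~\ref{lem:pivot}(2), applied to $k'$ and $V=a+\Theta_f$. Extend these orders to the whole block in any way. Now apply Lemma~\ref{lem:elimination} to $\Gamma'$. We claim that a row $i$ with compressed label $k'$ satisfies
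\begin{equation}\label{eq:square-row}
 \rho_i-\ell_i\ge\eta(a_{w(i)})-\sigma(k').
\end{equation}

By \eqref{eq:square-product}, this row has $\eta(a)+\nu(H(a,k'))$ positions of $\Gamma'$ in the blocks up to $a$. If its pivot is terminal, then $\ell_i=0$ and $\rho_i\ge\eta(a_r)$, so the claim holds. Otherwise the pivot lies in a block $a+1$ with $a\ge a_{w(i)}$, and its label is $u+1$ with $u\in a+\Theta_f$ for some $f$. By \eqref{eq:onefactor} and Lemma~\ref{lem:pivot}(2),
\[
 \rho_i\ge\eta(a)+g_{k'}(u)-\sigma(k').
\]
The later rows have distinct compressed labels in $[0,k'-1]$. Hence
\[
 \ell_i\le\#\{y:0\le y<k',\ y+u+1\in S\}=g_{k'}(u).
\]
This proves \eqref{eq:square-row}. Summing over the rows and using $\kappa(K)\ge\sum_{k\in K}\sigma(k')$ gives \eqref{eq:square-goal}. The assertion for the square follows from Proposition~\ref{prop:criterion}.

\subsection{The triangle}\label{sec:triangle}
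Fix $n_1>\cdots>n_r$ and $K=\{k_1>\cdots>k_r\}$. Reversing both index lists does not change the minor $\det[H(n_j-k_i,k_i)]$. Put $n^*=\max(n_1,k_1)$. For $0\le n,k\le n^*$,
\begin{equation}\label{eq:triangle-product}
 H(n-k,k)=H(n^*-k,k)\,\frac{h(n)}{h(n^*)}
 \prod_{l=n+1}^{n^*}\ \prod_{\theta\in\boldsymbol\Theta}(1-q^{l+\theta-k}).
\end{equation}
For $n\ge k$ this follows from \eqref{eq:H}. For $n<k$ both sides vanish, the right side because of the factor with $l=k$ and $\theta=0$.

Form one block for each \emph{level} $l=n^*,n^*-1,\ldots,0$, in this order, with columns labelled $l+\theta$ for $\theta\in\boldsymbol\Theta$. Give row $i$ the label $-k_i$, and let the $j$th rank condition concern the levels greater than $n_j$. By \eqref{eq:triangle-product}, the minor equals $QD$ with
\[
 Q=\prod_jH(n^*-k_j,k_j)\frac{h(n_j)}{h(n^*)},\qquad
 \nu_\N(Q)=-|\boldsymbol\Theta|\sum_j(n^*-n_j)=-\sum_jm_j.
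\]
Choose as $t_i$ a column of level $k_i$ with $\theta=0$. The position $(i,t_i)$ has degree zero. Let $M^0$ have $1$ in these positions and $0$ elsewhere. Let $\Gamma$ consist of the positions $(i,c)$ in which $c$ has level greater than $k_i$. These have positive degree, and $\delta_S=\delta(\Gamma_S)$ in the notation of Section~\ref{sec:sparse}.

Consider row $i$, and write $k=k_i$. At a level $l>k$, the degrees of its positions belonging to $\Theta_f$ form the set $V=l-k+\Theta_f$, which does not contain $0$. Order these columns by Lemma~\ref{lem:pivot}(3), and complete $<_i$ in any way compatible with the blocks. Apply Lemma~\ref{lem:elimination} to $\Gamma_S$.

The pivot of row $i$ has a level $l$ with $k\le l\le n_{w(i)}$, and its position has a degree $u\in S$. Let $\epsilon_i$ count the positions of $\Gamma_S$ in row $i$ that have level $l$ and precede the pivot. Then
\begin{equation}\label{eq:triangle-pivot}
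 \nu(H(l-k,k))+\epsilon_i\ge g_k(u)-\sigma(k).
\end{equation}
For $l>k$ this follows from \eqref{eq:onefactor} and Lemma~\ref{lem:pivot}(3). For $l=k$ the pivot is terminal, so $u=0$ and the right side is zero.

By \eqref{eq:triangle-product} with $n=l$, the number of positions of $\Gamma_S$ in row $i$ at levels greater than $l$ is
\[
 \nu(H(l-k,k))-\nu(H(n^*-k,k))+\eta(n^*)-\eta(l).
\]
Adding $\epsilon_i$, and using \eqref{eq:triangle-pivot} and $l\le n_{w(i)}$, we obtain
\begin{equation}\label{eq:triangle-rho}
 \rho_i\ge g_k(u)-\sigma(k)-\nu(H(n^*-k,k))+\eta(n^*)-\eta(n_{w(i)}).
\end{equation}

A row $i'$ counted by $\ell_i$ gives an integer $z=k-k_{i'}\in[1,k]$ with $u+z\in S$. There are $g_k(u)$ such integers $z$. Since $u\in S$, they include all $\sigma(k)$ elements of $S\cap[1,k]$. So exactly $g_k(u)-\sigma(k)$ of them lie outside $S$, and
\begin{equation}\label{eq:triangle-ell}
 \ell_i\le g_k(u)-\sigma(k)+\#\{i':i'>i,\ k_i-k_{i'}\in S\}.
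\end{equation}
Subtract \eqref{eq:triangle-ell} from \eqref{eq:triangle-rho} and sum over $i$. The result is $\delta_S\ge-\nu(Q)-\kappa(K)$. As $\kappa(K)=\kappa(-K)$, this is \eqref{eq:criterion}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\subsection{Tevlin's dual triangle}
Tevlin's dual $q$-Narayana numbers~\cite{Tevlin} are a row scaling of \eqref{eq:L}. Their triangle was shown to have nonnegative minors for fixed $0<q<1$ in \cite[Corollary~12.4]{Zeng}. The preceding argument gives the coefficientwise statement.

\begin{proposition}[The dual triangle]\label{prop:Tevlin}
For every integer $s\ge0$, all minors of $\bigl[\qbinom{n+2s}{2s}L^{(s)}_{n,k}\bigr]_{n,k\ge0}$ belong to $\N[q]$.
\end{proposition}
\begin{proof}
This matrix is the triangle of the kernel
\[
 H(a,k)=\frac{(q;q)_{a+k+s}(q;q)_{a+k+2s}(q;q)_s}
 {(q;q)_{2s}(q;q)_k(q;q)_{k+s}(q;q)_a(q;q)_{a+s}},
\]
whose values are power series in $q$ with $\nu_\N(H(a,k))=0$. Identity \eqref{eq:triangle-product} holds with the multiset $\boldsymbol\Theta=\{0,s\}$ and with $h(n)=(q;q)_{n+s}(q;q)_{n+2s}$, for which $\eta$ is nondecreasing. The only other property of $H$ used in Section~\ref{sec:triangle} is \eqref{eq:triangle-pivot}. It therefore suffices to show that $\nu(H(a,k))+\sigma(k)\ge g_k(u)$ for $u\in\{a,a+s\}\cap S$.

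The function $\sigma$ is superadditive, by Lemma~\ref{lem:pivot}(1) for one-element sets. Hence
\begin{align*}
 \nu(H(a,k))+\sigma(k)
 &=g_k(a+s)-g_k(s)+\sigma(a+k+2s)-\sigma(2s)-\sigma(a)\\
 &\ge g_k(a+s)-g_k(s)+\max\{g_k(a),\,g_k(a+2s)\}.
\end{align*}
If $a\in S$, then $g_k(a+s)\ge g_k(s)$ by \eqref{eq:monotone}, and the last line is at least $g_k(a)$. If $a+s\in S$, then $g_k(a+2s)\ge g_k(s)$, and it is at least $g_k(a+s)$.
\end{proof}

\section{The continuous parameter and an elementary network}\label{sec:continuous}
In this section $c$ is an indeterminate. Put $B_n(c)=(q;q)_n(c;q)_n$ and $v_n(c)=1/B_n(c)$, with $v_n=0$ for $n<0$. At $c=q^{\theta+1}$ the kernel \eqref{eq:L} is $B_n/(B_kB_{n-k})$. The two matrices below are therefore row and column scalings of its triangle and its square.

\begin{theorem}[Positivity in two variables]\label{thm:continuous}
Every minor of the matrices
\[
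 \bigl[v_{n-k}(c)\bigr]_{n,k\ge0}\qquad\text{and}\qquad
 \left[\frac{B_{n+k}(c)}{B_\infty(c)(q;q)_n(q;q)_k}\right]_{n,k\ge0}
\]
belongs to $\N[[q,c]]$.
\end{theorem}
\begin{proof}
We start from the contiguous relation used in \cite[Section~10]{Zeng}:
\begin{equation}\label{eq:contiguous}
 v_n(c)=v_n(cq)+\omega(c)\,v_{n-1}(cq^2),\qquad
 \omega(c)=\frac c{(1-c)(1-cq)}.
\end{equation}
It follows from $1/(c;q)_n-1/(cq;q)_n=c(1-q^n)/(c;q)_{n+1}$.

Fix $N$. For $\mathbf j=(j_0,\ldots,j_N)\in\N^{N+1}$ put $T(\mathbf j)=[v_{n-k}(cq^{j_k})]_{n,k=0}^N$. Call an index $k$ \emph{movable} if $k=N$ or $j_{k+1}=j_k+2$. For movable $k$, relation \eqref{eq:contiguous} is the column operation
\begin{equation}\label{eq:move}
 T(\mathbf j)=T(\mathbf j+\mathbf e_k)\bigl(I+\omega(cq^{j_k})E_{k+1,k}\bigr).
\end{equation}
Here $\mathbf e_k$ is a unit vector, $E_{k+1,k}$ is a matrix unit, and the last factor is omitted when $k=N$.

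Start from $\mathbf j=0$, and repeatedly increase $j_k$ by one for the smallest movable $k$. This rule preserves the inequalities $j_{k+1}\le j_k+2$. Some coordinate tends to infinity, hence so does $j_0$. By the definition of a movable index, $j_k\to\infty$ forces $j_{k+1}\to\infty$. Thus all coordinates tend to infinity, and $T(\mathbf j)$ converges coefficientwise to
\begin{equation}\label{eq:limit}
 \left[\frac1{(q;q)_{n-k}}\right]_{n,k=0}^N
 =\prod_{i\ge0}(I+q^iE_{N,N-1})\cdots(I+q^iE_{1,0}).
\end{equation}
The last equality is Euler's identity $\sum_nz^n/(q;q)_n=1/(z;q)_\infty$. So $T(0)$ is a coefficientwise limit of products of elementary bidiagonal matrices with entries in $\N[[q,c]]$. The Cauchy--Binet formula proves the first assertion.

For the second we use the moment expansion from the proof of \cite[Theorem~12.3]{Zeng}, read as a formal identity. Two applications of Euler's identity give
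\[
 \frac{B_n(c)}{B_\infty(c)}=\sum_{p\ge0}w_p\,q^{np},\qquad
 w_p=\sum_{i+j=p}\frac{q^ic^j}{(q;q)_i(q;q)_j}.
\]
The second matrix is therefore $P\diag(w_0,w_1,\ldots)P^{\mathsf T}$, where $P=[q^{np}/(q;q)_n]_{n,p\ge0}$. The sums converge formally because $w_p$ has no terms of total degree below $p$. A minor of $P$ on rows $n_1<\cdots<n_r$ equals
\[
 (-1)^{\binom r2}s_\lambda(q^{n_1},\ldots,q^{n_r})
 \prod_{j=1}^r\frac{\prod_{i<j}q^{n_i}(1-q^{n_j-n_i})}{(q;q)_{n_j}}
\]
for a partition $\lambda$ determined by the columns. For fixed $j$, the factors $1-q^{n_j-n_i}$ cancel distinct factors of $(q;q)_{n_j}$. Every minor of $P$ of order $r$ thus lies in $(-1)^{\binom r2}\N[[q]]$, and the signs cancel in the Cauchy--Binet expansion.
\end{proof}

\begin{remark}[Specialization and the network]
These series converge for $0<q,c<1$. Setting $c=q^{\theta+1}$ recovers the fixed-$q$ total positivity in \cite[Theorems~12.1 and~12.3]{Zeng} for all $\theta>-1$. Formulas \eqref{eq:move} and \eqref{eq:limit} describe an infinite planar network whose nontrivial edge weights are $q^i$ and $\omega(cq^j)$. Unlike the network of \cite[Proposition~12.14]{Zeng}, it does not involve zeros of $q$-Bessel functions. Relation \eqref{eq:contiguous} is also the recurrence for weighted matchings of a path, and positivity of the corresponding Toeplitz minors is an instance of a theorem of Gasharov~\cite{Gasharov}.
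\end{remark}

\section{Further directions}
For type $A$, the order-two result of \cite{Zeng} comes from a Schur-positivity statement for nested alphabets \cite[Proposition~12.11]{Zeng}. That statement does not extend to all orders, so the principal specialization in Theorem~\ref{thm:main} cannot be replaced by arbitrary variables.

\begin{proposition}[Failure for general alphabets]\label{prop:failure}
Some minor of order four of $[s_{(k,k)}(x_1,\ldots,x_n)]_{n\ge2,\,k\ge0}$ is negative at a point with positive coordinates.
\end{proposition}
\begin{proof}
Let $x_1,\ldots,x_5$ be distinct and positive, and put $\pi_l(i,j)=(1-x_l/x_i)(1-x_l/x_j)$. The Laplace expansion of the bialternant formula gives, for $2\le n\le5$,
\[
 s_{(k,k)}(x_1,\ldots,x_n)=\sum_{1\le i<j\le5}\gamma_{ij}(x_ix_j)^k\prod_{l=n+1}^5\pi_l(i,j),
 \qquad\gamma_{ij}=\prod_{\substack{1\le l\le5\\l\ne i,j}}\pi_l(i,j)^{-1}.
\]
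Expand the minor with rows $n=2,\ldots,5$ and columns $k=m,\ldots,m+3$ by Cauchy--Binet. Near $x=(32,16,8,4,1)$, the pairs $12,13,23,14$ give the four largest products $x_ix_j$, and all other products are strictly smaller. As $m\to\infty$, the term of these four pairs dominates whenever it is nonzero.

Apart from a positive power and the nonzero factors $\gamma_{ij}$, this term is the product of $\det[\prod_{l>n}\pi_l(i,j)]$ and the Vandermonde determinant of the four products. In the first determinant, row $n=2$ has its only nonzero entry at the pair $12$. Expand along this row and divide each remaining column by its value of $\pi_5$. At the given point we obtain a nonzero multiple of
\[
 \det\begin{pmatrix}7/16&3/8&0\\1&1&1\\256/217&128/105&128/93\end{pmatrix}=-\frac{16}{3255}.
\]
The Vandermonde determinant has the simple factor $x_1x_4-x_2x_3$, and its other factors do not vanish at this point. The dominant term therefore changes sign as $x_4$ passes through $4$. On one side the minor is negative for large $m$.
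\end{proof}

We leave the following questions open.
\begin{enumerate}[label=(\arabic*)]
\item The module in Proposition~\ref{prop:criterion} depends on a general choice of homogeneous polynomials. Is there an explicit choice, with a basis that gives a combinatorial interpretation of the minors?
\item Are Tevlin's dual squares coefficientwise totally positive? The same question arises for the triangles and squares of the Krattenthaler--Wachs normalization $\qbinom{2s}sL^{(s)}_{n,k}$ discussed in \cite{Zeng}. Our results do not cover these scalings for general $s$.
\end{enumerate}

\end{document}
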